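\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\add}{\mathrm{add}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\Gm}{\mathsf G}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Rothberger gaps in $F_\sigma$ and analytic ideals}
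\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Brendle and Mej\'ia conjectured that the Rothberger number of an $F_\sigma$, or even analytic, ideal is either $\aleph_1$ or at least $\add(\N)$, and that a combinatorial property of the ideal decides which. We show that the additivity of any $\sigma$-directed analytic quasi-order, cut off at $\add(\N)$, is the Rothberger number of an $F_\sigma$ ideal. This gives an $F_\sigma$ ideal whose Rothberger number is $\aleph_1$ if $\omega_1^L=\omega_1$ and $\add(\N)$ otherwise. Neither alternative is provable for this ideal, and the conjectured characterization does not exist. On the other hand, the disjunction holds for all analytic ideals in every proper forcing extension of a model of CH and in every generic extension of $L$.
\end{abstract}

\section{Introduction}

Rothberger \cite{Ro} identified the bounding number $\bb$ as the least $\kappa$ for which $\mathcal P(\omega)/\mathrm{Fin}$ has an $(\omega,\kappa)$-gap. After work of Mazur \cite{Maz}, Todor\v cevi\'c \cite{To} showed that the gaps of this algebra reappear in all quotients by $F_\sigma$ ideals and by analytic P-ideals, and he asked for the gap spectra of analytic quotients. These quotients can have Rothberger gaps shorter than $\bb$. Kankaanp\"a\"a \cite{Ka} found one of size $\add(\mathcal M)$ over the nowhere dense ideal. Brendle and Mej\'ia \cite{BM} then studied the \emph{Rothberger number} $\bb(\I)$, the least $\kappa$ such that $\mathcal P(\omega)/\I$ has an $(\omega,\kappa)$-gap. Further values were computed by Filip\'ow and Kwela \cite{FK2}.

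Two kinds of behaviour appear in \cite{BM}. For many fragmented ideals ZFC proves $\bb(\I)=\aleph_1$, while for the gradually fragmented ones it proves $\bb(\I)\ge\add(\N)$. This led Brendle and Mej\'ia to their general dichotomy conjecture \cite[Problem 7.2]{BM}: every $F_\sigma$ ideal, and even every analytic ideal, should satisfy
\begin{equation}\tag{D}
\bb(\I)=\aleph_1\quad\text{or}\quad\bb(\I)\ge\add(\N),
\end{equation}
and a combinatorial property of $\I$ should tell which alternative holds. They also asked whether $\add(\N)$ is the Rothberger number of some analytic ideal \cite[Question 7.3(b)]{BM}.

For a quasi-order $P$, let $\add(P)$ be the least size of an unbounded subset of $P$. Our main results are the following.

\begin{thm}
For every $\sigma$-directed analytic quasi-order $P$ there is an $F_\sigma$ ideal $\I$ with $\bb(\I)=\min\{\add(P),\add(\N)\}$. In particular, $\add(\N)$ is the Rothberger number of an $F_\sigma$ ideal, and \textup{(D)} holds for all $F_\sigma$ ideals iff it holds for all analytic ideals (Corollaries \ref{exact} and \ref{equiv}).
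\end{thm}

\begin{thm}
There is an $F_\sigma$ ideal $\I_L$, defined from a recursive tree, such that ZFC proves
\[
\bb(\I_L)=\begin{cases}\aleph_1&\text{if }\omega_1^L=\omega_1,\\ \add(\N)&\text{if }\omega_1^L<\omega_1.\end{cases}
\]
Hence neither alternative of \textup{(D)} is provable for $\I_L$, and no forcing-invariant property of $F_\sigma$ ideals characterizes the alternatives (Theorem \ref{IL} and Corollary \ref{nochar}).
\end{thm}

\begin{thm}
In every proper forcing extension of a model of CH, and in every set-generic extension of $L$, all analytic ideals satisfy \textup{(D)} (Corollary \ref{models}).
\end{thm}

Theorem B refutes the conjecture as a classification of ideals, already in the $F_\sigma$ case. Theorem C shows that the disjunction itself holds in the usual models for cardinal invariants, including all ccc extensions of models of CH, however large the continuum. We do not prove (D) in ZFC alone; see Section \ref{SecQ}.

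The closest earlier dichotomies concern cofinal types. Hru\v s\'ak, Rojas-Rebolledo and Zapletal \cite{HRZ} treated fragmented ideals, and He, Hru\v s\'ak, Rojas-Rebolledo and Solecki \cite{HHRS} treated flat ideals. There the wild side is witnessed by a perfect strongly unbounded set. The $(\omega,\omega_1)$-gaps of $\I_L$ have no perfect witness (Corollary \ref{noperfect}). The general difference between uncountable and perfect witnesses was studied by M\'atrai \cite{Ma}. For Theorem C we use games in which witnesses are unfolded in the usual way \cite[\S21]{Ke}; other games on directed sets go back to Fremlin \cite{Fr}. The last step of that proof, a dominating real followed by a slalom, follows the pattern of \cite[Theorem 4.3]{BM}.

Section \ref{SecP} collects preliminaries. The ideals of Theorem A are built in Section \ref{SecF}. Section \ref{SecG} analyses three games on an analytic quasi-order, and Section \ref{SecS} uses the last of them to bound small families. Theorems B and C are derived in Section \ref{SecC}, and Section \ref{SecQ} lists open questions.

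\section{Preliminaries}\label{SecP}

Ideals live on countable sets, are proper, and contain the finite sets. We put $\add(P)=\infty$ if $P$ has a largest element, and $\bb(\I)=\infty$ if there is no Rothberger gap. A quasi-order is \emph{$\sigma$-directed} if $\add(P)>\aleph_0$. It is \emph{analytic} if its domain is a nonempty analytic set and its order relation is analytic. Pulling the order back along a Borel surjection from $2^\omega$ does not change its additivity, so we may always take the domain to be $2^\omega$.

Given an ideal $\I$ and a countable family $\A$, let
\[
\A^\perp=\{B: A\cap B\in\I\text{ for all }A\in\A\},
\]
and order this set by $B\subseteq_\I C$ iff $B\setminus C\in\I$. For $\B\subseteq\A^\perp$, the pair $\langle\A,\B\rangle$ is a \emph{gap} if $\B$ is unbounded in $\A^\perp$. An upper bound is said to \emph{separate} the pair. Thus
\begin{equation}\label{perp}
\bb(\I)=\min\{\add(\A^\perp):\A\text{ countable}\}.
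\end{equation}
Each $\A^\perp$ is $\sigma$-directed, and it suffices to consider partitions $\A$ \cite[Remark 2.4(3) and Lemma 2.2]{BM}. If $\I$ is analytic, so is $\A^\perp$.

\begin{theorem}[\cite{Ba}; see {\cite[Chapter 2]{BJ}}]\label{Bart}\
\begin{enumerate}[(a)]
\item $\add(\N)\le\min\{\bb,\cov(\mathcal M)\}$.
\item For any set of fewer than $\add(\N)$ functions from $\omega$ to a countable set, there is $\psi$ with $|\psi(k)|\le k+1$ for all $k$ such that each of the functions $f$ satisfies $f(k)\in\psi(k)$ for all but finitely many $k$.
\item $\add(\N)=\add(\ell_1^+)$, where $\ell_1^+$ is the set of summable sequences of nonnegative rationals, ordered by eventual domination.
\end{enumerate}
\end{theorem}

We also use that a subset of a Polish space of size less than $\bb$ is covered by countably many compact sets.

A family $\F\subseteq\I$ is \emph{$\sigma$-bounded} if there are $I_m\in\I$, $m<\omega$, such that each member of $\F$ is contained in some $I_m$. The associated cardinal is called $\add_\omega(\I)$ in \cite{FK1}. The next lemma is a standard domination argument.

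\begin{lemma}\label{sigma}
Let $\aleph_0\le\kappa<\bb$. If every subfamily of $\I$ of size at most $\kappa$ is $\sigma$-bounded, then $\bb(\I)>\kappa$.
\end{lemma}

\begin{proof}
Let $\A=\{A_n:n<\omega\}$ be a partition and let $\B\subseteq\A^\perp$ have size at most $\kappa$. Choose an increasing sequence $I_m\in\I$ and functions $f_B$ with $B\cap A_n\subseteq I_{f_B(n)}$ for all $B\in\B$ and $n<\omega$. Let $f$ eventually dominate all $f_B$. Then $C=\bigcup_n(A_n\cap I_{f(n)})$ belongs to $\A^\perp$, and each $B\setminus C$ is covered by finitely many of the sets $B\cap A_n$.
\end{proof}

Finally, $\mathrm{ZFC}^-$ is ZFC without the power set axiom, formulated with collection. A \emph{node} of a closed set $Q\subseteq2^\omega$ is a finite initial segment of one of its elements.

\section{Ideals with prescribed Rothberger number}\label{SecF}

Let $P=(2^\omega,\le)$ be a $\sigma$-directed analytic quasi-order. Fix a tree $T$ on $2\times2\times\omega$ such that $x\le y$ iff $(x,y,w)\in[T]$ for some $w$. Since $\le$ is reflexive, we may assume that $(u,u,0^k)\in T$ for all $u\in2^k$.

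For $u,v\in2^k$ and $s\in\omega^k$, write $u\to_s v$ if $(u,v,t)\in T$ for some $t$ that is pointwise at most $s$. Let $\to_s^j$ be the $j$-fold composition of $\to_s$. These relations grow with $s$. By K\"onig's lemma and transitivity, for every $l\in\omega^\omega$ and $j\ge1$,
\begin{equation}\label{konig}
\text{if }x\rs k\to^j_{l\rs k}y\rs k\text{ for all }k,\text{ then }x\le y.
\end{equation}

To obtain an $F_\sigma$ ideal we must choose the bound $l$ from a compact space. We let it be the enumeration of a set $L\subseteq\omega$, possibly finite. The definition is arranged so that finite sets $L$ contribute nothing new.

For $E\subseteq2^{<\omega}$, put $E[m,n)=\{u\in E:m\le|u|<n\}$. For $x\in2^\omega$, put $B_x=\{x\rs n:n<\omega\}$. For $L\subseteq\omega$, let $l_0<l_1<\cdots$ enumerate $L$, with $l_k=\infty$ when $k\ge|L|$. Note that $l_k\ge k$.

\begin{definition}
Let $\G_0$ consist of the subsets of the sets $B_x$. Given $\G_j$, a pair $(L,y)\in\mathcal P(\omega)\times2^\omega$ is a \emph{$(j+1)$-certificate} for $E\subseteq 2^{<\omega}$ if $E[0,l_0)=\emptyset$ and, whenever $l_k<\infty$,
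\begin{enumerate}[(a)]
\item $E[l_k,l_{k+1})$ is a union of $k+1$ members of $\G_j$;
\item $u\rs k\to^{j+1}_{l\rs k}y\rs k$ for every $u\in E$ with $|u|\ge l_k$.
\end{enumerate}
Let $\G_{j+1}$ consist of the sets that have a $(j+1)$-certificate. Call $E$ \emph{certified} if it has a $j$-certificate $(L,y)$ with $L$ infinite, for some $j\ge1$.

Let $\J$ be the family of finite unions of members of $\bigcup_j\G_j$. Let $\I_T$ be the ideal on $\omega\times2^{<\omega}$ consisting of the subsets of the sets $n\times E$ with $n<\omega$ and $E\in\J$.
\end{definition}

\begin{lemma}
Each $\G_j$ is compact and closed under subsets. Hence $\I_T$ is an $F_\sigma$ ideal.
\end{lemma}

\begin{proof}
This is clear for $\G_0$. Assume it for $\G_j$. Then for each $k$ the family of unions of $k+1$ members of $\G_j$ is compact and closed under subsets. So certificates pass to subsets, and $(L,y)$ is a $(j+1)$-certificate for $E$ iff it is one for every $E[0,n)$. Whether it is one for $E[0,n)$ depends only on $E[0,n)$, $L\cap n$ and $y\rs n$. The set of triples $(E,L,y)$ in question is therefore compact, and $\G_{j+1}$ is its projection.

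It follows that $\J$ and $\I_T$ are $\sigma$-compact. Singletons belong to $\G_0$, so $\I_T$ contains the finite sets. It is clearly proper.
\end{proof}

\begin{lemma}\label{cert}\
\begin{enumerate}[(a)]
\item Every member of $\J$ is a finite union of certified sets.
\item For each $E\in\J$ there is $y$ such that $x\le y$ whenever $B_x\subseteq E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $j$ for members of $\G_j$. The pair $(\omega,x)$ is a $1$-certificate for each subset of $B_x$. If $E$ has a $(j+1)$-certificate with $L$ finite, then by clause (a) of the definition $E$ is a finite union of members of $\G_j$.

(b) Write $E$ as a union of sets $E_i$, $i<m$, having certificates $(L_i,y_i)$ with $L_i$ infinite. Let $y$ be above all $y_i$. If $B_x\subseteq E$, then $B_x$ meets some $E_i$ in an infinite set. Clause (b) of the definition and \eqref{konig} give $x\le y_i\le y$.
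\end{proof}

\begin{lemma}\label{tame}
Every subfamily of $\J$ of size less than $\min\{\add(P),\add(\N)\}$ is $\sigma$-bounded in $\J$.
\end{lemma}

\begin{proof}
By Lemma \ref{cert}(a) it suffices to treat certified sets. Splitting the family into countably many parts, we may assume that it consists of sets $E_\xi$, $\xi<\kappa$, with $j$-certificates $(L^\xi,y_\xi)$, where $j$ is fixed and each $L^\xi$ is infinite.

Since $\kappa<\add(P)$, there are $y$ and $w_\xi$ with $(y_\xi,y,w_\xi)\in[T]$ for all $\xi$. Since $\kappa<\bb$, some strictly increasing $d\in\omega^\omega$ eventually dominates all the sequences $l^\xi$ and $w_\xi$. Apply Theorem \ref{Bart}(b) to the functions $k\mapsto E_\xi[d_k,d_{k+1})$ to get $\psi$. Let $\Xi_m$ be the set of those $\xi$ such that, for all $k$,
\[
l^\xi_k\le d_{k+m},\qquad w_\xi(k)\le d_{k+m},\qquad E_\xi[d_{k+m},d_{k+m+1})\in\psi(k+m).
\]
Every $\xi$ belongs to some $\Xi_m$. Put $F_m=\bigcup_{\xi\in\Xi_m}E_\xi[d_m,\infty)$. We show that $F_m\in\J$. This suffices, because $E_\xi\subseteq F_m\cup2^{<d_m}$ for $\xi\in\Xi_m$.

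Let $L=\{d_k:k\ge m\}$, so that $l_k=d_{k+m}$. If $\xi\in\Xi_m$, $u\in E_\xi$ and $|u|\ge l_k$, then $|u|\ge l^\xi_k$, and so
\[
u\rs k\ \to^j_{l\rs k}\ y_\xi\rs k\ \to_{l\rs k}\ y\rs k.
\]
Thus every subset of $F_m$ satisfies clause (b) for a $(j+1)$-certificate $(L,y)$. Moreover, $F_m[l_k,l_{k+1})$ is a union of at most $k+m+1\le(m+1)(k+1)$ sets of the form $E_\xi[l_k,l_{k+1})$, and these belong to $\G_j$. For each $k$, divide them into $m+1$ groups of size at most $k+1$. Taking the $i$-th group for every $k$, for $i\le m$, we write $F_m$ as a union of $m+1$ sets with $(j+1)$-certificate $(L,y)$.
\end{proof}

\begin{theorem}\label{coding}
$\min\{\add(P),\add(\N)\}\le\bb(\I_T)\le\add(P)$.
\end{theorem}

\begin{proof}
The conclusion of Lemma \ref{tame} passes from $\J$ to $\I_T$, so Lemma \ref{sigma} gives the first inequality.

For the second, let $Y$ be unbounded in $P$. Put
\[
\A=\{\{n\}\times2^{<\omega}:n<\omega\},\qquad\B=\{\omega\times B_x:x\in Y\}.
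\]
Then $\B\subseteq\A^\perp$. Suppose that $C$ separates this pair. Each vertical section $C_n$ belongs to $\J$; let $y_n$ be given by Lemma \ref{cert}(b) for $C_n$. For $x\in Y$, the set $(\omega\times B_x)\setminus C$ meets only finitely many columns. Hence $B_x\subseteq C_n$ and $x\le y_n$ for some $n$. Any bound of $\{y_n:n<\omega\}$ then bounds $Y$, a contradiction.
\end{proof}

\begin{corollary}\label{exact}
There is an $F_\sigma$ ideal $\I$ with $\bb(\I)=\min\{\add(P),\add(\N)\}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{coding} to $P\times\ell_1^+$, whose additivity is this minimum.
\end{proof}

Taking $P$ with a largest element gives $\bb(\I)=\add(\N)$, which answers \cite[Question 7.3(b)]{BM}.

\begin{corollary}\label{equiv}
The following are equivalent.
\begin{enumerate}[(i)]
\item Every $F_\sigma$ ideal satisfies \textup{(D)}.
\item Every analytic ideal satisfies \textup{(D)}.
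\item Every analytic quasi-order $P$ with $\add(P)>\aleph_1$ has $\add(P)\ge\add(\N)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Corollary \ref{exact} gives (i)$\Rightarrow$(iii), and \eqref{perp} gives (iii)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(i) is trivial.
\end{proof}

\section{Three games}\label{SecG}

Let $P=(2^\omega,\le)$ be an analytic quasi-order. Fix a $G_\delta$ set $R_1\subseteq(2^\omega)^3$ such that $x\le y$ iff $R_1(x,y,w)$ for some $w$. Let $\langle\cdot,\cdot,\cdot\rangle:(2^\omega)^3\to2^\omega$ be the interleaving homeomorphism, and define
\[
R_{i+1}(x,y',\langle w,y,w'\rangle)\iff R_i(x,y,w)\text{ and }R_1(y,y',w').
\]
Each $R_i$ is $G_\delta$, and $R_i(x,y,w)$ implies $x\le y$. Consider the following statement.
\begin{description}
\item[(PS)] For every continuous $f:2^\omega\to2^\omega$ there are a perfect set $Q\subseteq2^\omega$, a point $y$, and a continuous $v:Q\to2^\omega$ with $R_1(f(z),y,v(z))$ for all $z\in Q$.
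\end{description}

\begin{lemma}\label{PS}
If $\add(P)>\aleph_1$, then \textup{(PS)} holds in $V$ and in every transitive model of $\mathrm{ZFC}^-$ that contains a code of $R_1$.
\end{lemma}

\begin{proof}
Given $f$, choose $y$ above $f(z)$ for uncountably many $z$. The $G_\delta$ set $\{(z,w):R_1(f(z),y,w)\}$ has uncountable projection. By the usual proof of the perfect set theorem for analytic sets, it contains a Cantor set on which the projection is injective. This Cantor set is the graph of the required $v$.

Inclusion of a compact set in a $G_\delta$ set is arithmetical in the codes. So the existence of $Q,y,v$ is $\Sigma^1_1$ in the codes of $f$ and $R_1$, and it is absolute for transitive models.
\end{proof}

Now fix a countable poset $\Q$ with largest element, and a $\Q$-name $\dot x$ for a member of $2^\omega$. A decreasing sequence of conditions \emph{decides} $x$ if, for each $n$, one of its terms forces $\dot x\rs n=x\rs n$.

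At every moment of the games below there is a finite maximal antichain in $2^{<\omega}$, whose members are called \emph{threads}. Each thread has a condition in $\Q$ and a finite binary word. There is also a \emph{common word}. Initially the only thread is $\emptyset$, it has the largest condition, and all words are empty. There are three operations.
\begin{itemize}
\item To \emph{strengthen} a thread is to replace its condition by a stronger or equal one.
\item To \emph{split} a thread $e$ is to replace it by $e0$ and $e1$, both of which inherit its condition and its word.
\item To \emph{write} is to append at most one bit to each word, including the common word.
\end{itemize}
At any moment there are only finitely many ways to write.

\begin{definition}
The games $\Gm_1,\Gm_2,\Gm_3$ last for $\omega$ rounds of the following form.
\begin{description}
\item[$\Gm_1$:] I strengthens all threads and names one. The named thread is split. Then II strengthens all threads and writes.
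\item[$\Gm_2$:] I strengthens all threads and names one. II strengthens all threads and writes. Then the named thread is split.
\item[$\Gm_3$:] The threads are visited in lexicographic order. At each visit, first I and then II strengthens the visited thread. After the last visit II writes, and then splits any set of threads, possibly the empty set.
\end{description}
Each $b\in2^\omega$ extends exactly one thread at each moment, so we may speak of the conditions and words along $b$. Player II wins a run of $\Gm_i$ if the common word converges to some $y\in2^\omega$ and, for every $b\in2^\omega$, the conditions along $b$ decide some $x_b$, the words along $b$ converge to some $w_b\in2^\omega$, and $R_i(x_b,y,w_b)$ holds. In $\Gm_3$ we also require that every thread is eventually split.
\end{definition}

The requirements on a pair consisting of a run and a point $b$ are $G_\delta$. Universal quantification over $2^\omega$ preserves $G_\delta$ sets. So the games are determined by Wolfe's theorem \cite{Wo}, which is provable in $\mathrm{ZFC}^-$.

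It is $\Gm_3$ that we need. There II can change only the thread that I has just changed, and this will let us follow filters that are generic but not mutually generic.

\begin{theorem}[$\mathrm{ZFC}^-$]\label{games}
If \textup{(PS)} holds, then II has a winning strategy in each of $\Gm_1$, $\Gm_2$ and $\Gm_3$.
\end{theorem}

The proof takes the rest of this section. In each case we turn a strategy for I into a continuous function, apply (PS), and use the resulting perfect set to defeat the strategy.

\begin{proof}[Proof for $\Gm_1$]
Suppose that $\sigma$ is a winning strategy for I. We construct conditions $q_s$, $s\in2^{<\omega}$, which get stronger as $s$ grows, such that $q_s$ decides $\dot x\rs|s|$. We also construct finite sets $\Pi_0\subseteq\Pi_1\subseteq\cdots$ of \emph{marked positions}. A member of $\Pi_n$ is a position consistent with $\sigma$ in which I has just moved, together with marks $s_e$ for its threads $e$. The marks are distinct strings of a common length at most $n$, and $q_{s_e}$ is at least as strong as the condition of $e$.

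Let $q_\emptyset$ be the first condition played by $\sigma$, and let $\Pi_0$ consist of this position with mark $\emptyset$. At stage $n+1$, provisionally put $q_s=q_{s\rs n}$ for $s\in2^{n+1}$. A \emph{task} consists of
\begin{itemize}
\item a member of $\Pi_n$, with named thread $e^*$;
\item an extension $s'_e\in2^{n+1}$ of $s_e$ for each thread $e\ne e^*$;
\item two distinct extensions $s'_{e^*0},s'_{e^*1}\in2^{n+1}$ of $s_{e^*}$;
\item a way of writing after $e^*$ is split.
\end{itemize}
Treat the finitely many tasks one after another. For a given task, split $e^*$, let II strengthen each resulting thread $e$ to the current value of $q_{s'_e}$, and let II write as prescribed. Let $\sigma$ answer, and replace $q_{s'_e}$ by the condition that $\sigma$ gives to $e$. Put the new position, with marks $s'_e$, into $\Pi_{n+1}$. When all tasks are done, strengthen each $q_s$ so that it decides $\dot x\rs(n+1)$.

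Let $f(z)$ be the real decided by $\langle q_{z\rs n}:n<\omega\rangle$, and take $Q,y,v$ from (PS). We play against $\sigma$ through marked positions whose marks are nodes of $Q$. Since $Q$ is perfect, each such position has a task whose new marks are again nodes of $Q$. We choose its way of writing as follows. Append the next bit of $y$ to the common word. If a thread has a word of length $k$, append $v(z)(k)$, provided that this bit is the same for all $z\in Q$ extending the mark of the thread.

Along any $b$ the marks increase to some $z\in Q$. The conditions along $b$ decide $f(z)$, and the words converge to $v(z)$ by continuity. So II wins this run, a contradiction.
\end{proof}

The other two cases share the following setup. Let $i\in\{1,2\}$, let $\tau$ be a winning strategy for II in $\Gm_i$, and suppose that $\sigma$ is a winning strategy for I in $\Gm_{i+1}$. We shall construct positions $\rho_s$ of $\Gm_i$, for $s\in2^{<\omega}$. Each is consistent with $\tau$ and lies at the beginning of a round, and $\rho_{s0},\rho_{s1}$ extend $\rho_s$ by at least one round.

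Every $z\in2^\omega$ then determines a run $\rho_z$ won by II, with outcomes $y_z$, $x_{z,b}$ and $w_{z,b}$. The map $z\mapsto y_z$ is continuous. Apply (PS) to it to obtain $Q,y,v$. For $z\in Q$ and $b\in 2^\omega$, put $w^*_{z,b}=\langle w_{z,b},y_z,v(z)\rangle$. Then
\begin{equation}\label{star}
R_{i+1}(x_{z,b},y,w^*_{z,b}).
\end{equation}

A \emph{carrier} is a pair $(s,a)$ where $a$ is a thread of $\rho_s$. Its condition is the condition of $a$ in $\rho_s$. Carriers are ordered by extension in both coordinates. Call a run of $\Gm_{i+1}$ \emph{guided} if it has infinitely many checkpoints, at each of which every thread is given a carrier $(s,a)$ with $s$ a node of $Q$, and the following hold.
\begin{enumerate}[(G1)]
\item Along each point of $2^\omega$ the carriers increase, and their first coordinates become arbitrarily long.
\item By the next checkpoint, the descendants of a thread have conditions at least as strong as that of its present carrier.
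\item Between consecutive checkpoints II writes once by the following rule, and otherwise appends nothing. Append the next bit of $y$ to the common word. If a thread with carrier $(s,a)$ has a word of length $k$, append $w^*_{z,b}(k)$, provided that this bit is the same for all $z\in Q$ and $b\in2^\omega$ with $s\subseteq z$ and $a\subseteq b$.
\end{enumerate}

\begin{lemma}\label{guided}
A guided run is won by II, provided in the case of $\Gm_3$ that every thread is eventually split.
\end{lemma}

\begin{proof}
The common word converges to $y$. Fix $c\in2^\omega$. Choose $z\in Q$ and $b\in2^\omega$ extending, respectively, the first and second coordinates of all carriers along $c$. By (G1) and (G2), the conditions along $c$ decide $x_{z,b}$.

Each bit of $y_z$ and of $w_{z,b}$ is written at a finite stage of $\rho_z$, and $v$ is continuous. Hence each bit of $w^*_{z,b}$ is determined, in the sense of (G3), by all sufficiently late carriers along $c$. So the words along $c$ converge to $w^*_{z,b}$, and \eqref{star} applies.
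\end{proof}

\begin{proof}[Proof for $\Gm_2$]
Here $i=1$. Together with the $\rho_s$ we construct finite sets $\Pi_0\subseteq\Pi_1\subseteq\cdots$ of marked positions. A member of $\Pi_n$ is now a position of $\Gm_2$, consistent with $\sigma$, in which I has just moved, together with a carrier $(s_e,a_e)$ for each thread $e$. We require that $|s_e|\le n$ and that the condition of the carrier is at least as strong as that of $e$.

Let $\rho_\emptyset$ consist of one round in which I plays the first condition of $\sigma$. Let $\Pi_0$ consist of the first move of $\sigma$, carried by a thread of $\rho_\emptyset$. At stage $n+1$, a task $t$ consists of
\begin{itemize}
\item a member of $\Pi_n$, with named thread $e^*$, and a way of writing;
\item an extension $s'_e\in2^n$ of $s_e$ for every thread $e$;
\item a bit $\varepsilon_e$ for every thread $e\ne e^*$.
\end{itemize}

For $s\in2^n$, extend $\rho_s$ to a position $\rho_s^+$ by playing further rounds against $\tau$. In these rounds I leaves the conditions unchanged and only names threads. Continue until every thread of $\rho_s$ has so many descendants that the following choice is possible: for the pairs $(t,e)$ with $s'_e=s$, choose pairwise distinct threads $a(t,e)\supseteq a_e$ of $\rho_s^+$.

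For each task $t$, let II strengthen each thread $e$ of its position to the condition of $a(t,e)$, and write as prescribed. Then $e^*$ is split, and $\sigma$ answers with conditions $r_e$ for $e\ne e^*$ and $r_{e^*0},r_{e^*1}$. Record the following requests:
\begin{itemize}
\item for $e\ne e^*$, strengthen $a(t,e)$ to $r_e$ in $\rho_{s'_e\varepsilon_e}$;
\item for $\varepsilon\in2$, strengthen $a(t,e^*)$ to $r_{e^*\varepsilon}$ in $\rho_{s'_{e^*}\varepsilon}$.
\end{itemize}
The requests addressed to a given $\rho_{s\varepsilon}$ concern distinct threads. Let $\rho_{s\varepsilon}$ be $\rho_s^+$ followed by one round in which I fulfils all of them. Add the position produced by $t$ to $\Pi_{n+1}$. The carrier of each of its threads consists of the string to which the corresponding request was addressed and a descendant there of the thread that was strengthened.

Now take $Q,y,v$ as in the setup. Suppose that a marked position has all its $s_e$ among the nodes of $Q$. Choose a task for it in which $s'_{e^*}$ is a splitting node of $Q$, all $s'_e\varepsilon_e$ are nodes of $Q$, and the writing follows (G3). The resulting marked position is of the same kind. Iterating, we obtain a guided run consistent with $\sigma$, contrary to Lemma \ref{guided}.
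\end{proof}

\begin{proof}[Proof for $\Gm_3$]
Here $i=2$. At stage $n$ we have $\rho_s$ for $s\in2^n$ and a finite family $\Pi_n$ of marked positions. These are positions of $\Gm_3$, consistent with $\sigma$ and at the beginning of a round, with carriers $(s_e,a_e)$, $s_e\in2^n$, such that
\begin{enumerate}[(i)]
\item the condition of each thread equals that of its carrier;
\item in each marked position, $e\mapsto s_e$ is strictly increasing for the lexicographic order;
\item no carrier is used by two marked positions.
\end{enumerate}
A position may occur several times, with different carriers. We start with the initial positions of both games and the carrier $(\emptyset,\emptyset)$. During a stage we work with successive extensions of the $\rho_s$, which we denote by the same symbols.

A \emph{sweep} advances every $\rho_s$, $s\in2^n$, by one round and carries out the visits of one round in every marked position. Treat the strings $s$ in lexicographic order. If a marked position has a thread $e$ with $s_e=s$, then by (ii) it is the turn of $e$ to be visited; let $\sigma$ strengthen it. Copy all these moves to the carriers, as the move of I in $\rho_s$, leaving the other threads unchanged. This is possible by (i) and (iii). Name a thread of $\rho_s$ and let $\tau$ answer. Copy the new conditions of the carriers back, as the answers of II in the marked positions. The named thread of $\rho_s$ is now split. If it was a carrier, either half can replace it.

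After a sweep, (i)--(iii) hold again. In each marked position it only remains for II to end the round by writing and splitting.

The carriers of one marked position lie in different $\rho_s$, so we may name all of them in a single sweep. After that sweep the position has two disjoint systems of carriers, and we can keep two copies of it without violating (iii).

An \emph{option} for $\pi\in\Pi_n$ consists of a way of writing and a nonempty set $A_e\subseteq2$ for each thread $e$. Perform sweeps, with II writing nothing and splitting nothing, until each $\pi\in\Pi_n$ has one descendant for each of its finitely many options. The threads and words of these descendants are those of $\pi$.

Perform one more sweep, and let both $\rho_{s0}$ and $\rho_{s1}$ be the current extension of $\rho_s$. In the descendant assigned to an option, II ends the round by writing as prescribed and splitting exactly the threads $e$ with $A_e=2$. Let $(s_e,a_e)$ be the current carrier of $e$. If $A_e=\{\varepsilon\}$, give $e$ the carrier $(s_e\varepsilon,a_e)$. If $A_e=2$, give $e\varepsilon$ the carrier $(s_e\varepsilon,a_e)$ for both $\varepsilon\in2$. These marked positions form $\Pi_{n+1}$, and (i)--(iii) hold.

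Finally take $Q,y,v$ as in the setup. Starting from $\Pi_0$, always follow the option in which the writing obeys (G3) and
\[
A_e=\{\varepsilon:s_e\varepsilon\text{ is a node of }Q\}.
\]
This gives a guided run consistent with $\sigma$. Since $Q$ is perfect, every thread is eventually split. This contradicts Lemma \ref{guided} and completes the proof of Theorem \ref{games}.
\end{proof}

\section{Bounding small families}\label{SecS}

We keep $P$ and $R_1$ from the previous section.

\begin{lemma}\label{generic}
Assume $\add(P)>\aleph_1$. Let $M$ be a countable transitive model of $\mathrm{ZFC}^-$ containing a code of $R_1$. Let $\Q\in M$ be a poset that is countable in $M$, and let $\dot x\in M$ be a name for a member of $2^\omega$. If $\F$ is a family of fewer than $\add(\N)$ filters that are $\Q$-generic over $M$, then $\{\dot x^G:G\in\F\}$ is a countable union of bounded sets.
\end{lemma}

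\begin{proof}
By Lemma \ref{PS} and Theorem \ref{games}, $M$ contains a winning strategy $\tau$ for II in $\Gm_3$. Being a winning strategy is a $\Pi^1_1$ property, so $\tau$ also wins in $V$.

Enumerate $\Q$ as $\{r_i:i<\omega\}$, and put $G\rs n=\{i<n:r_i\in G\}$. The $M$-generic filters form a $G_\delta$ subset of $2^{\Q}$. Since $|\F|<\bb$, we may assume that $\F$ is contained in a compact set $K$ of $M$-generic filters.

Let $\pi$ be a position consistent with $\tau$, at the beginning of a round. Let $\bar G$ assign to each thread $e$ of $\pi$ a filter $G_e\in K$ containing its condition. Continue the play as follows. At a visit to a descendant of $e$ with condition $p\in G_e$, player I chooses the first $r_i\le p$ to which $\tau$ responds with a member of $G_e$. Such an $r_i$ exists, because the set of possible responses belongs to $M$ and is dense below $p$.

Given $k\ge2$, stop at the first beginning of a round at which every thread of $\pi$ has at least $k$ descendants. This moment comes because $\tau$ is winning. Call the resulting position $\pi[\bar G,k]$. Its computation asks only finitely many membership questions about the filters $G_e$. So it is a locally constant function of $\bar G$, and by compactness it takes only finitely many values.

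Let $\Pi_0$ contain just the initial position. Let $\Pi_{n+1}$ be the set of all $\pi[\bar G,n+2]$ with $\pi\in\Pi_n$. These sets are finite, and every condition on a thread of one of their members belongs to some filter in $K$. Choose a strictly increasing $h$ such that all conditions on threads of members of $\Pi_{n+1}$ are among the $r_i$ with $i<h(n)$.

Apply Theorem \ref{Bart}(b) to the functions $n\mapsto G\rs h(n)$. Divide $\F$ according to the point $m$ from which the slalom captures this function and according to $G\rs h(m)$. This writes $\F$ as a countable union of sets $\F'$ with
\[
|\{G\rs h(n):G\in\F'\}|\le n+1\quad\text{for all }n.
\]
Fix a nonempty such $\F'$. An \emph{$n$-class} is a set of all members of $\F'$ with a given value of $G\rs h(n)$.

We construct positions $\pi_n\in\Pi_n$, each extending the previous one, and assign distinct threads $e_U$ of $\pi_n$ to the $n$-classes $U$. The condition of $e_U$ will belong to every member of $U$, and the thread of an $(n+1)$-class will extend the thread of the $n$-class containing it.

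The case $n=0$ is trivial. Given $\pi_n$, choose $\bar G$ with $G_{e_U}\in U$ for every $n$-class $U$, and put $\pi_{n+1}=\pi_n[\bar G,n+2]$. The conditions on the descendants of $e_U$ belong to $G_{e_U}$ and have indices below $h(n)$. They therefore belong to every member of $U$. There are at least $n+2$ such descendants and at most $n+2$ classes of level $n+1$, so the assignment can be continued.

The $\pi_n$ form a run won by II; let $y$ be the limit of its common word. Given $G\in\F'$, choose $b$ extending the threads of all classes that contain $G$. The conditions along $b$ lie in $G$, so $x_b=\dot x^G$. Hence $\dot x^G\le y$.
\end{proof}

To use the lemma we need few models over which all reals are generic.
\begin{description}
\item[(Gen)] For every real $a$ there is a family of at most $\aleph_1$ countable transitive models of $\mathrm{ZFC}^-$, each containing $a$, such that every real belongs to a set-generic extension of one of them.
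\end{description}

\begin{theorem}\label{main}
Assume \textup{(Gen)}. If $P$ is an analytic quasi-order with $\add(P)>\aleph_1$, then $\add(P)\ge\add(\N)$. Hence every analytic ideal satisfies \textup{(D)}.
\end{theorem}

\begin{proof}
Let $Y\subseteq2^\omega$ have size less than $\add(\N)$, and apply (Gen) to a code of $R_1$. Each $x\in Y$ has the form $\dot x^{G_x}$, where $M$ is one of the models, $\Q,\dot x\in M$, and $G_x$ is $\Q$-generic over $M$. There are at most $\aleph_1$ triples $(M,\Q,\dot x)$. Fix one, and let $Y'$ be the corresponding part of $Y$.

Each $M[G_x]$ is countable and $|Y'|<\cov(\mathcal M)$. So there is a single $g$ that is $\mathrm{Col}(\omega,\Q)$-generic over all the models $M[G_x]$, $x\in Y'$. By the product lemma, every $G_x$ is $\Q$-generic over $M[g]$, and $\Q$ is countable in $M[g]$. By Lemma \ref{generic}, $Y'$ is a countable union of bounded sets.

Thus $Y$ is a union of at most $\aleph_1$ bounded sets. Since $\add(P)>\aleph_1$, it is bounded. The last assertion follows from \eqref{perp}.
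\end{proof}

\section{Consistency results}\label{SecC}

\begin{theorem}\label{IL}
There is a recursive tree $T$ such that ZFC proves the following about $\I_L=\I_T$: if $\omega_1^L=\omega_1$ then $\bb(\I_L)=\aleph_1$, and otherwise $\bb(\I_L)=\add(\N)$.
\end{theorem}

\begin{proof}
The set $2^\omega\cap L$ is $\Sigma^1_2$. By the Kond\^o--Addison uniformization theorem, it is an injective image of a lightface $\Pi^1_1$ set $S\subseteq2^\omega$ (see \cite[Chapter 25]{Je}). So $S$ is uncountable iff $\omega_1^L=\omega_1$. Define a quasi-order $P$ on $(2^\omega)^\omega$ by
\[
\vec x\le\vec y\iff\forall n\,\bigl(x_n\notin S\ \text{ or }\ \exists m\ x_n=y_m\bigr).
\]
It is $\Sigma^1_1$ and $\sigma$-directed. If $S$ is countable, an enumeration of $S$ is a largest element. If $S$ is uncountable, any $\aleph_1$ distinct constant sequences from $S$ are unbounded, so $\add(P)=\aleph_1$.

Code $P\times\ell_1^+$ by $2^\omega$ in an arithmetical way, letting invalid codes for members of $\ell_1^+$ stand for the zero sequence. The resulting order is lightface $\Sigma^1_1$, so it is given by a recursive tree $T$. Now apply Theorem \ref{coding}.
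\end{proof}

\begin{corollary}\label{nochar}
There are models $V_0\subseteq V_1$ of $\mathrm{MA}+\cc=\aleph_2$, with $V_1$ a generic extension of $V_0$, such that $\bb(\I_L)=\aleph_1<\add(\N)$ in $V_0$ and $\bb(\I_L)=\add(\N)>\aleph_1$ in $V_1$.

Consequently, no forcing-invariant property of codes of $F_\sigma$ ideals is provably equivalent to either alternative of \textup{(D)}, even under $\mathrm{MA}+\neg\mathrm{CH}$. This excludes all $\boldsymbol\Sigma^1_2$ and all $\boldsymbol\Pi^1_2$ properties.
\end{corollary}

\begin{proof}
Obtain $V_0$ by forcing $\mathrm{MA}+\cc=\aleph_2$ over $L$ with a ccc poset. Obtain $V_1$ by collapsing $\omega_1$ and forcing $\mathrm{MA}+\cc=\aleph_2$ again. The last sentence follows from Shoenfield absoluteness.
\end{proof}

In particular, the short gaps of $\I_L$ cannot be detected by perfect sets.

\begin{corollary}\label{noperfect}
For the ideal $\I_L$, if $\A$ is countable and $\B\subseteq\A^\perp$ is perfect, then some perfect subset of $\B$ can be separated from $\A$. Nevertheless, $\mathcal P(\omega\times2^{<\omega})/\I_L$ has an $(\omega,\omega_1)$-gap whenever $\omega_1^L=\omega_1$.
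\end{corollary}

\begin{proof}
Write $\I_L=\bigcup_kH_k$ with each $H_k$ compact. Pass to a generic extension in which $\omega_1^L$ is countable and $\add(\N)>\aleph_1$. By Shoenfield absoluteness, $\B\subseteq\A^\perp$ still holds for the reinterpreted perfect set. There $\bb(\I_L)>\aleph_1$, so some $C\in\A^\perp$ bounds uncountably many members of $\B$. For some $k$, the closed set $\{B\in\B:B\setminus C\in H_k\}$ is then uncountable, and so it has a perfect subset. The existence of $C$, $k$ and such a perfect subset is a $\Sigma^1_1$ statement, so it holds in $V$.
\end{proof}

We turn to the positive side.

\begin{lemma}\label{gen}
\textup{(Gen)} holds in every set-generic extension of $L$ and in every proper forcing extension of a model of CH.
\end{lemma}

\begin{proof}
Fix reals $a$ and $x$.

Suppose first that $V$ is a set-generic extension of $L$. By the intermediate model theorem \cite[Lemma 15.43]{Je}, $V=L[a][H]$ for some filter $H$ set-generic over $L[a]$. For large regular $\theta$, take a countable elementary submodel of $L_\theta[a][H]$ containing $a$, $x$, $H$, the poset, and a name for $x$. By condensation its transitive collapse is a generic extension of some $L_\beta[a]\models\mathrm{ZFC}^-$ with $\beta<\omega_1$. So these models $L_\beta[a]$ form the required family.

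Now let $V=W[G]$, where $W\models\mathrm{CH}$ and $G$ is generic for a proper complete Boolean algebra $\mathbb B$. Take names $\dot a,\dot x$ for $a,x$. Let $\mathbb B_0$ be the complete subalgebra generated by the Boolean values of the statements $n\in\dot a$. By properness there is in $W$ a countable $N\prec H_\theta^W$, for large regular $\theta$, containing these objects, such that $G$ is $N$-generic.

Let bars denote images under the transitive collapse of $N$. Then $\bar G$, the image of $G\cap N$, is generic over $\bar N$, and $x\in\bar N[\bar G]$. The model $\bar N[\bar G]$ is a generic extension of $M=\bar N[\bar G\cap\bar{\mathbb B}_0]$, and $a\in M$. A generic ultrafilter on $\bar{\mathbb B}_0$ is determined by its trace on the generators. Hence $M$ is determined by $a$ together with the triple $(\bar N,\bar{\mathbb B},\bar{\dot a})$. By CH in $W$, there are at most $\aleph_1$ such triples as $x$ varies.
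\end{proof}

\begin{corollary}\label{models}
In every proper forcing extension of a model of CH, and in every set-generic extension of $L$, each analytic ideal $\I$ satisfies $\bb(\I)=\aleph_1$ or $\bb(\I)\ge\add(\N)$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{main} and Lemma \ref{gen}.
\end{proof}

For example, suppose that MA is forced over a model of CH by a ccc poset. Then no analytic ideal, including those coded in the extension, has Rothberger number strictly between $\aleph_1$ and $\cc$. Both models of Corollary \ref{nochar} are generic extensions of $L$. So (D) holds in both for all analytic ideals, although $\I_L$ changes sides.

\section{Questions}\label{SecQ}

What remains of parts (b) and (c) of \cite[Problem 7.2]{BM} is whether (Gen) can be removed from Theorem \ref{main}. By Corollary \ref{equiv}, this is a question about quasi-orders.

\begin{question}
Is it consistent that some analytic quasi-order $P$ satisfies $\aleph_1<\add(P)<\add(\N)$?
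\end{question}

A model for this must satisfy $\add(\N)\ge\aleph_3$. It cannot be a set-generic extension of $L$ or a proper extension of a model of CH.

The cutoff at $\add(\N)$ in Theorem A comes from the slalom in Lemma \ref{tame}, while the general upper bound for $F_\sigma$ ideals is $\bb$ \cite{To}.

\begin{question}
Is $\min\{\add(P),\bb\}$ the Rothberger number of an $F_\sigma$ ideal for every $\sigma$-directed analytic quasi-order $P$?
\end{question}

Theorem B does not exclude a combinatorial characterization for smaller classes of ideals.

\begin{question}
Is there a forcing-invariant characterization of the alternatives of \textup{(D)} for the flat ideals of \cite{HHRS}?
\end{question}

\begin{thebibliography}{99}
\small
\bibitem{Ba} T. Bartoszy\'nski, \emph{Additivity of measure implies additivity of category}, Trans. Amer. Math. Soc. 281 (1984), 209--213.
\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.
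\bibitem{BM} J. Brendle and D. A. Mej\'ia, \emph{Rothberger gaps in fragmented ideals}, Fund. Math. 227 (2014), 35--68; arXiv:1409.0222.
\bibitem{FK1} R. Filip\'ow and A. Kwela, \emph{Spaces not distinguishing ideal pointwise and $\sigma$-uniform convergence}, arXiv:2308.09557.
\bibitem{FK2} R. Filip\'ow and A. Kwela, \emph{Two $\bb$ or not two $\bb$?}, arXiv:2507.03734.
\bibitem{Fr} D. H. Fremlin, \emph{The partially ordered sets of measure theory and Tukey's ordering}, Note Mat. 11 (1991), 177--214.
\bibitem{HHRS} J. He, M. Hru\v s\'ak, D. Rojas-Rebolledo and S. Solecki, \emph{Tukey order among $F_\sigma$ ideals}, arXiv:2011.13038.
\bibitem{HRZ} M. Hru\v s\'ak, D. Rojas-Rebolledo and J. Zapletal, \emph{Cofinalities of Borel ideals}, Math. Log. Q. 60 (2014), 31--39.
\bibitem{Je} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.
\bibitem{Ka} T. Kankaanp\"a\"a, \emph{Remarks on gaps in $\mathrm{Dense}(\mathbb Q)/\mathrm{nwd}$}, Math. Log. Q. 59 (2013), 51--61.
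\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{Ma} T. M\'atrai, \emph{Infinite dimensional perfect set theorems}, Trans. Amer. Math. Soc. 365 (2013), 23--58.
\bibitem{Maz} K. Mazur, \emph{$F_\sigma$-ideals and $\omega_1\omega_1^*$-gaps in the Boolean algebras $P(\omega)/I$}, Fund. Math. 138 (1991), 103--111.
\bibitem{Ro} F. Rothberger, \emph{Sur les familles ind\'enombrables de suites de nombres naturels et les probl\`emes concernant la propri\'et\'e C}, Proc. Cambridge Philos. Soc. 37 (1941), 109--126.
\bibitem{To} S. Todor\v cevi\'c, \emph{Gaps in analytic quotients}, Fund. Math. 156 (1998), 85--97.
\bibitem{Wo} P. Wolfe, \emph{The strict determinateness of certain infinite games}, Pacific J. Math. 5 (1955), 841--847.
\end{thebibliography}

\end{document}
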